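\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\Gu}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\LIso}{\mathrm{LIso}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Turbulence of actions on the Urysohn space]{A short proof of generic
turbulence for actions of countable groups on the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doucha and Malicki proved that, for every countably infinite group $\Gamma$, the
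conjugation action on the space of isometric actions of $\Gamma$ on the Urysohn
space, or on the Urysohn sphere, is generically turbulent and has only meager
orbits. We give a short proof which treats both spaces and all groups at once. It
uses two explicit invariant pseudometrics and the Baire category theorem, and no
Fra\"\i ss\'e limit of actions. We also prove the corresponding theorem for the
Gurarij space.
\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{representation} of a countable group $\Gamma$ on a Polish metric space
$X$ we mean a homomorphism from $\Gamma$ to the isometry group $\Iso(X)$. The
representations form a Polish space $\Rep(\Gamma,X)$, on which $\Iso(X)$ acts by
conjugation. Two basic questions about this action are whether some orbit is
comeager, and whether the orbits can be classified by countable structures. Both
have a negative answer if the action is generically turbulent in the sense of
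Hjorth \cite{Hj}.

Kechris and Rosendal \cite{KR} asked about turbulence when $\Gamma=\ZZ$ and $X$ is
the Urysohn space $\UU$. Melleray \cite[Theorem 5.78]{Me} showed that all conjugacy
classes in $\Rep(\Gamma,\UU)$ are meager whenever $\Gamma$ is infinite, and he
stated the same for the Urysohn sphere $\UU_1$. Doucha and Malicki
\cite[Section 3]{DM} proved meagerness for both spaces and went on to establish
generic turbulence for every countably infinite $\Gamma$, which settled the
question. Their turbulent point is the Fra\"\i ss\'e limit of a class of finitely
generated rational ``generalized pseudonorms''. The argument requires extension and
gluing lemmas for partially defined pseudonorms, and a further limit when $\Gamma$
is not finitely generated.

The purpose of this note is to prove these results (Theorems \ref{thm:meager} and
\ref{thm:turbulent}) without that apparatus. We only use two classical properties
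of $\UU$ and $\UU_1$, both also used in \cite{DM}: ultrahomogeneity, and the
Kat\v etov--Uspenskij extension of isometric actions. Meagerness comes from one
formula, which perturbs a given action so that all but finitely many elements of
$\Gamma$ move a given point by the same prescribed distance. For turbulence, we put
two given actions side by side, take a large power of the resulting space with the
averaged metric, and carry a finite set from the first action to the second one
coordinate at a time. This joins any two open subsets of a basic open set by a
chain of small conjugations. The Baire category theorem then supplies turbulent
points, so we never have to construct one.

Several ingredients have earlier sources. From \cite{DM} we keep the idea of
telling conjugacy classes apart by the displacements of a point, and that of
interpolating between two actions by convex combinations of distances. Our way of
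realizing the interpolation is a metric counterpart of Hjorth's rotation trick for
unitary representations, as used by Kerr, Li and Pichot \cite[Lemma 2.1]{KLP}. The
averaged power is a finite version of the space of step functions of Hartman and
Mycielski \cite{HM}. The category argument is a local form of the usual passage
from topological transitivity to dense orbits; compare \cite[Section 7]{BCV}.

Section \ref{sec:urysohn} contains the whole proof for $\UU$ and $\UU_1$. In Section
\ref{sec:gurarij} we adapt it to linear isometric representations on the Gurarij
space (Theorem \ref{thm:gurarij}). For that space, \cite{DM} outlines a proof of
meagerness and announces turbulence.

\section*{Terminology and basic facts}

Throughout, $\Gamma$ is a countably infinite group. Until Section
\ref{sec:gurarij}, $(X,d)$ is either $\UU$ or $\UU_1$, and $G=\Iso(X)$ carries the
topology of pointwise convergence. We need the following two facts.

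\begin{fact}[Urysohn; see {\cite[Section 1]{Us2}}]\label{fact:hom}
Every distance-preserving map from a finite subset of $X$ into $X$ extends to an
element of $G$.
\end{fact}

\begin{fact}[Kat\v etov \cite{Ka}, Uspenskij \cite{Us1},
{\cite[Section 3]{Us2}}]\label{fact:kat}
Let $Y$ be a separable metric space, of diameter at most $1$ if $X=\UU_1$. Then $Y$
embeds isometrically in $X$ in such a way that every isometric action of a group on
$Y$ extends to an isometric action on $X$.
\end{fact}

We give $\Rep(\Gamma,X)$ the topology inherited from $G^\Gamma$, and write
$\phi.\alpha$ for the conjugate $g\mapsto\phi\alpha(g)\phi^{-1}$ of $\alpha$ by
$\phi\in G$. For $\alpha\in\Rep(\Gamma,X)$, finite sets $F\subseteq\Gamma$ and
$A\subseteq X$, and $\eps>0$, let $N(\alpha;F,A,\eps)$ be the set of all
$\beta\in\Rep(\Gamma,X)$ such that
\[
|d(a,\beta(g)b)-d(a,\alpha(g)b)|<\eps\qquad\text{for all } g\in F,\ a,b\in A.
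\]
We call these open sets \emph{standard}. They form a neighborhood base at $\alpha$.
Indeed, if $g\in F$ and $A$ contains both $b$ and $a=\alpha(g)b$, then the
corresponding inequality reads $d(\alpha(g)b,\beta(g)b)<\eps$.

A \emph{length function} is a map $\ell\colon\Gamma\to[0,\infty)$ with $\ell(1)=0$,
$\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. It is \emph{proper} if
$\{g:\ell(g)\le r\}$ is finite for each $r$. To get one, enumerate
$\Gamma=\{s_1,s_2,\dots\}$ and let $\ell(g)$ be the least value of $i_1+\dots+i_m$
over all expressions $g=s_{i_1}^{\pm1}\cdots s_{i_m}^{\pm1}$ with $m\ge0$. After
rescaling, $\ell$ is as small as we like on any given finite set.

\section{Urysohn space and Urysohn sphere}\label{sec:urysohn}

Our representations will be obtained by placing copies of a finite subset of $X$ in
an auxiliary space on which $\Gamma$ acts. The first lemma says that different
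copies give conjugate representations, and that nearby copies give representations
conjugate by an isometry close to the identity.

\begin{lem}\label{lem:realize}
Let $\Gamma$ act by isometries on a separable pseudometric space $(Y,\rho)$, with
$\rho\le1$ if $X=\UU_1$. Let $A\subseteq X$ be finite, and let
$e_0,\dots,e_k\colon A\to Y$ preserve distances, where $k\ge0$. Then there are
$\gamma_0,\dots,\gamma_k\in\Rep(\Gamma,X)$ and $\phi_1,\dots,\phi_k\in G$ with
$\gamma_j=\phi_j.\gamma_{j-1}$ such that, for all $g\in\Gamma$ and $a,b\in A$,
\begin{align}
d(a,\gamma_j(g)b)&=\rho(e_j(a),g.e_j(b)) &&(0\le j\le k),\label{eq:coeff}\\
d(a,\phi_ja)&=\rho(e_j(a),e_{j-1}(a)) &&(1\le j\le k).\label{eq:step}
\end{align}
\end{lem}

\begin{proof}
Identify points of $Y$ at distance zero. By Fact \ref{fact:kat} we may assume that
$Y\subseteq X$ and that the action is the restriction of some
$\gamma\in\Rep(\Gamma,X)$. By Fact \ref{fact:hom}, each $e_j$ extends to some
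$\psi_j\in G$. Put $\gamma_j=\psi_j^{-1}.\gamma$ and
$\phi_j=\psi_j^{-1}\psi_{j-1}$. Both identities follow on applying $\psi_j$ to the
two arguments of $d$.
\end{proof}

\subsection{Meager conjugacy classes}

\begin{thm}[Melleray; Doucha, Malicki]\label{thm:meager}
Every conjugacy class in $\Rep(\Gamma,X)$ is meager.
\end{thm}

The reason is that an open set cannot determine how far distant elements of
$\Gamma$ move a point.

\begin{lem}\label{lem:far}
Let $W\subseteq\Rep(\Gamma,X)$ be non-empty and open, and let $y\in X$. There is
$M\ge1$ such that, for each $c\in[M/2,M]$, some $\gamma\in W$ satisfies
$d(y,\gamma(g)y)=c$ for all but finitely many $g\in\Gamma$.
\end{lem}

\begin{proof}
Choose $N(\alpha;F,A,\eps)\subseteq W$ with $1\in F$ and $y\in A$. Let $M\ge1$ bound
the numbers $d(a,\alpha(g)b)$ for $g\in F$ and $a,b\in A$, taking $M=1$ if
$X=\UU_1$. Fix $c\in[M/2,M]$ and a proper length function $\ell$ with $\ell<\eps$ on
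$F$.

Let $\Gamma$ act on $Y=\Gamma\times A$ by left multiplication in the first
coordinate. For $p=(g,a)$ and $q=(h,b)$ put
\[
u(p,q)=d(\alpha(g)a,\alpha(h)b)+\ell(g^{-1}h),\qquad
v(p,q)=\max\{M-\ell(g^{-1}h),\,c\},
\]
and let $\rho=\min\{u,v\}$. Then $\rho$ is invariant, symmetric, zero on the
diagonal, and takes values in $[0,M]$. It also satisfies the triangle inequality,
because
\begin{itemize}
\item $u(p,q)+u(q,r)\ge u(p,r)$, as $u$ is a pseudometric;
\item $v(p,q)+v(q,r)\ge 2c\ge M\ge v(p,r)$;
\item $u(p,q)+v(q,r)\ge v(p,r)$, as
$|v(p,r)-v(q,r)|\le\ell(g^{-1}h)\le u(p,q)$,
\end{itemize}
and the fourth case is symmetric to the third.

Let $e(a)=(1,a)$ for $a\in A$. We have
\[
\rho(e(a),g.e(b))=\min\bigl\{d(a,\alpha(g)b)+\ell(g),\ \max\{M-\ell(g),c\}\bigr\}.
\]
If $g\in F$, then $d(a,\alpha(g)b)\le M$, so this number differs from
$d(a,\alpha(g)b)$ by at most $\ell(g)<\eps$. In particular, the case $g=1$ shows
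that $e$ preserves distances. If $\ell(g)\ge M$, which holds for all but finitely
many $g$, the number equals $c$. Lemma \ref{lem:realize} with $k=0$ now gives the
required $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meager}]
Fix $\alpha\in\Rep(\Gamma,X)$ and $x\in X$. For $y\in X$ consider the closed set
\[
C_y=\{\beta:\ |d(y,\beta(g)y)-d(x,\alpha(g)x)|\le 1/5\text{ for all }g\in\Gamma\}.
\]
If $\phi\in G$ and $d(y,\phi x)\le1/10$, then $\phi.\alpha\in C_y$. Hence the
conjugacy class of $\alpha$ is covered by the sets $C_y$ with $y$ in a countable
dense subset of $X$. Any $\beta,\beta'\in C_y$ satisfy
\begin{equation}\label{eq:close}
|d(y,\beta(g)y)-d(y,\beta'(g)y)|\le 2/5\qquad\text{for all }g\in\Gamma.
\end{equation}
Since $\Gamma$ is infinite, Lemma \ref{lem:far} with $c=M$ and $c=M/2$ shows that
every non-empty open set contains a pair violating \eqref{eq:close}. So each $C_y$
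is nowhere dense.
\end{proof}

\subsection{Generic turbulence}

Let $U\subseteq\Rep(\Gamma,X)$ be open, let $\gamma\in U$, and let $V$ be an open
neighborhood of the identity in $G$. The \emph{local orbit} $\OO(\gamma,U,V)$
consists of the last terms of all finite sequences
$\gamma=\gamma_0,\gamma_1,\dots,\gamma_k$ in $U$ with $\gamma_j\in V.\gamma_{j-1}$
for $1\le j\le k$. We call $\gamma$ \emph{turbulent} if all of its local orbits are
somewhere dense. The action is \emph{generically turbulent} if some invariant
comeager set consists of turbulent points with dense and meager orbits.

\begin{thm}[Doucha, Malicki]\label{thm:turbulent}
For every countably infinite group $\Gamma$ and for $X\in\{\UU,\UU_1\}$, the
conjugation action of $\Iso(X)$ on $\Rep(\Gamma,X)$ is generically turbulent.
\end{thm}

We first connect open sets, and then pass to points.

\begin{prop}\label{prop:chain}
Let $U$ be a standard open set, let $W_0,W_1\subseteq U$ be non-empty and open, and
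let $V$ be an open neighborhood of the identity in $G$. Then $\OO(\gamma,U,V)$ meets
$W_1$ for some $\gamma\in W_0$.
\end{prop}

\begin{proof}
Write $U=N(\sigma;F,A,\eps)$ and pick $\alpha_i\in W_i$ for $i=0,1$. Choose finite
sets $E\supseteq F\cup\{1\}$ and $B\supseteq A$, and $\eta>0$, such that
\[
N(\alpha_i;E,B,\eta)\subseteq W_i\quad(i=0,1),\qquad
\{\phi\in G:\ d(b,\phi b)<\eta\text{ for all }b\in B\}\subseteq V.
\]
Let $M\ge1$ bound the numbers $d(a,\alpha_i(g)b)$ for $i=0,1$, $g\in E$ and
$a,b\in B$, taking $M=1$ if $X=\UU_1$. Fix an integer $k>M/\eta$.

Let $Z$ be the disjoint union of two copies $\{x^0:x\in X\}$ and $\{x^1:x\in X\}$ of
$X$. Give each copy the metric $\min\{d,M\}$, and put points of different copies at
distance $M$. Let $\Gamma$ act on the $i$-th copy by $\alpha_i$, and diagonally on
$Y=Z^k$. The average $\rho$ of the $k$ coordinate distances is an invariant metric
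on $Y$, bounded by $M$. For $0\le j\le k$ define $e_j\colon B\to Y$ by
\[
e_j(b)=(\underbrace{b^1,\dots,b^1}_{j},\underbrace{b^0,\dots,b^0}_{k-j}).
\]
Then $\rho(e_j(b),e_{j-1}(b))=M/k<\eta$, and for $g\in E$ and $a,b\in B$,
\begin{equation}\label{eq:convex}
\rho(e_j(a),g.e_j(b))=\Bigl(1-\frac jk\Bigr)d(a,\alpha_0(g)b)
+\frac jk\,d(a,\alpha_1(g)b).
\end{equation}
The case $g=1$ shows that each $e_j$ preserves distances, so Lemma
\ref{lem:realize} provides $\gamma_j$ and $\phi_j$. By \eqref{eq:step}, every
$\phi_j$ lies in $V$. By \eqref{eq:coeff} and \eqref{eq:convex}, $\gamma_0\in W_0$
and $\gamma_k\in W_1$. Finally, each condition for $\beta\in U$ says that a number
$d(a,\beta(g)b)$, with $g\in F$ and $a,b\in A$, lies in a certain interval. Both
$\alpha_0$ and $\alpha_1$ meet these conditions, so by \eqref{eq:coeff} and
\eqref{eq:convex} every $\gamma_j$ does. Thus
$\gamma_k\in\OO(\gamma_0,U,V)\cap W_1$.
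\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turbulent}]
Fix a countable base $\mathcal U$ of $\Rep(\Gamma,X)$ consisting of standard sets
and containing the whole space (which is standard, with $F=\emptyset$). Fix also a
countable base $\mathcal V$ of open neighborhoods of the identity in $G$. For
$V\in\mathcal V$ and $U,W\in\mathcal U$ with $W\subseteq U$, let
\[
T(U,V,W)=\{\gamma\in U:\ \OO(\gamma,U,V)\cap W\neq\emptyset\}.
\]
This set is open, since elements of $V$ that lead from $\gamma$ to $W$ within $U$ do
the same for all points near $\gamma$. It is dense in $U$ by Proposition
\ref{prop:chain}. Hence $U\setminus T(U,V,W)$ is nowhere dense.

Comeagerly many $\gamma$ avoid all of these countably many nowhere dense sets. For
such a $\gamma$, the local orbit $\OO(\gamma,U,V)$ is dense in $U$ whenever
$\gamma\in U\in\mathcal U$ and $V\in\mathcal V$. As local orbits increase with $U$
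and $V$, the point $\gamma$ is turbulent. Taking $U=\Rep(\Gamma,X)$, we see that its
orbit is dense. So the set of turbulent points with dense orbit is comeager. It is
invariant, because
$\phi.\OO(\gamma,U,V)=\OO(\phi.\gamma,\phi.U,\phi V\phi^{-1})$, and all orbits are
meager by Theorem \ref{thm:meager}.
\end{proof}

\begin{rem}
In particular, $\Rep(\Gamma,X)$ contains a turbulent point with dense conjugacy
class. For $\Gamma=\ZZ$ the space $\Rep(\Gamma,X)$ is $\Iso(X)$ itself, which is the
case considered in \cite{KR}.
\end{rem}

\section{The Gurarij space}\label{sec:gurarij}

Now let $X=\Gu$ be the real Gurarij space, let $d(a,b)=\|a-b\|$, and let
$G=\LIso(\Gu)$ be its group of linear isometries. We write $\Rep(\Gamma,\Gu)$ for
the space of homomorphisms into $G$. Standard sets are defined as before, and they
form neighborhood bases for the same reason. Facts \ref{fact:hom} and
\ref{fact:kat} are replaced by the following.

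\begin{fact}[Kubi\'s, Solecki {\cite[Theorem 1.1]{KS}}]\label{fact:ghom}
If $H\subseteq\Gu$ is a finite-dimensional subspace, $e\colon H\to\Gu$ is a linear
isometric embedding and $\theta>0$, then $\|\psi|_H-e\|<\theta$ for some
$\psi\in G$.
\end{fact}

\begin{fact}[Ben Yaacov {\cite[Theorem 3.10]{BY}}]\label{fact:gkat}
Every separable Banach space $Y$ embeds linearly and isometrically in $\Gu$ in such
a way that every linear isometric action of a group on $Y$ extends to one on $\Gu$.
\end{fact}

\begin{lem}\label{lem:linear}
Let $\Gamma$ act by linear isometries on a separable Banach space $Y$ with norm
metric $\rho$. Let $e_0,\dots,e_k\colon\Gu\to Y$ be linear isometric embeddings, let
$A\subseteq\Gu$ be finite, and let $\theta>0$. Then the conclusion of Lemma
\ref{lem:realize} holds, with an error of at most $\theta$ in \eqref{eq:coeff} and
\eqref{eq:step}.
\end{lem}

\begin{proof}
By Fact \ref{fact:gkat}, assume that $Y\subseteq\Gu$ and that the action is the
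restriction of some $\gamma\in\Rep(\Gamma,\Gu)$. By Fact \ref{fact:ghom}, choose
$\psi_j\in G$ with $\|\psi_ja-e_j(a)\|\le\theta/2$ for all $a\in A$. As before, put
$\gamma_j=\psi_j^{-1}.\gamma$ and $\phi_j=\psi_j^{-1}\psi_{j-1}$.
\end{proof}

\begin{thm}\label{thm:gurarij}
For every countably infinite group $\Gamma$, all conjugacy classes in
$\Rep(\Gamma,\Gu)$ are meager, and the conjugation action of $\LIso(\Gu)$ is
generically turbulent.
\end{thm}

\begin{proof}
We begin with meagerness. Follow the proof of Theorem \ref{thm:meager}, with $x$ and
$y$ taken in the unit sphere. It suffices to show that every set
$N(\sigma;F,A,\eps)$ with $1\in F$ and $y\in A$ contains a pair violating
\eqref{eq:close}.

Choose a proper length function $\ell$ with $\ell(f)\|b\|<\eps/2$ for $f\in F$ and
$b\in A$, and let $w=\max\{1-\ell,0\}$. The support $S$ of $w$ is finite and
symmetric, and $\max w=w(1)=1$. Put $T=SF^{-1}\supseteq S$ and pick
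$g\in\Gamma\setminus TT^{-1}$. Then $T\cap gT=\emptyset$ and
$S\cap Sg^{-1}=\emptyset$, and in particular $g^{\pm1}\notin S$.

Let $Y=c_0(\Gamma,\Gu)$ with the supremum norm and the action $(f.\xi)(h)=\xi(hf)$.
The operator $(L\xi)(h)=\xi(g^{-1}h)$ commutes with this action. If $\xi$ is
supported in $T$, then $\xi$ and $L\xi$ have disjoint supports, so
$\|\xi-L\xi\|=\|\xi\|$. Therefore
\[
e_0(b)(h)=w(h)\sigma(h)b,\qquad e_1=e_0-Le_0
\]
define linear isometric embeddings of $\Gu$ in $Y$. (The twist by $\sigma(h)$ is the
one familiar from Fell's absorption principle.)

Let $f\in F$ and $a,b\in A$. The function $\xi=e_0(a)-f.e_0(b)$ is supported in $T$,
and
\[
\|\xi(h)\|=\|w(h)a-w(hf)\sigma(f)b\|.
\]
Since $|w(h)-w(hf)|\le\ell(f)$, this differs from $w(h)\|a-\sigma(f)b\|$ by at most
$\ell(f)\|b\|$. Moreover, $e_1(a)-f.e_1(b)=\xi-L\xi$ has the same norm as $\xi$.
Hence
\[
\bigl|\,\|e_j(a)-f.e_j(b)\|-\|a-\sigma(f)b\|\,\bigr|<\eps/2\qquad(j=0,1).
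\]
On the other hand, $e_0(y)$ and $g.e_0(y)$ have disjoint supports, while $e_1(y)$
takes the value $y$ at $1$ and the value $-y$ at $g$. So
\[
\|e_0(y)-g.e_0(y)\|=1,\qquad \|e_1(y)-g.e_1(y)\|\ge2.
\]
Lemma \ref{lem:linear} with $\theta=\min\{\eps/2,1/4\}$ gives
$\gamma_0,\gamma_1\in N(\sigma;F,A,\eps)$ such that
$\|y-\gamma_1(g)y\|-\|y-\gamma_0(g)y\|\ge1/2$, as required.

Next we check Proposition \ref{prop:chain} for $\Gu$. Choose
$\alpha_0,\alpha_1,E,B,\eta$ as in its proof. Let $\Gamma$ act on the $\ell_1$-sum
$Y=\Gu\oplus_1\Gu$ by $\alpha_0\oplus\alpha_1$, and consider the linear isometric
embeddings
\[
e_j(b)=\Bigl(\bigl(1-\tfrac jk\bigr)b,\ \tfrac jk\,b\Bigr)\qquad(0\le j\le k).
\]
They satisfy \eqref{eq:convex}. Fix $k$ so large that
$\|e_j(b)-e_{j-1}(b)\|=2\|b\|/k<\eta$ for all $b\in B$. The requirements
$\phi_j\in V$, $\gamma_j\in U$, $\gamma_0\in W_0$ and $\gamma_k\in W_1$ were deduced
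from finitely many strict inequalities on the left-hand sides of \eqref{eq:coeff}
and \eqref{eq:step}. The right-hand sides satisfy these inequalities, so Lemma
\ref{lem:linear}, applied to $B$ with $\theta$ small enough, yields the desired
chain.

The proof of Theorem \ref{thm:turbulent} now applies without change.
\end{proof}

\end{document}
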